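\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{#1.}\itshape\ }{\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\OW}{\mathsf{OW}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\PDT}{\mathsf{DT}^{\oplus}}
\newcommand{\Cert}{\mathsf{C}}
\newcommand{\pCert}{\mathsf{C}^{\oplus}}
\newcommand{\sparsity}{\mathsf{sparsity}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\OrGap}{\mathsf{OrGap}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\zero}{\mathbf{0}}
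\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Parity decision trees are not optimal protocols for XOR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare two measures of a total Boolean function $f$: its \emph{parity decision tree} depth $\PDT[f]$, and the deterministic communication complexity $\CC[f]$ of the \emph{XOR function} $f(x+y)$. Simulating a tree gives $\CC[f]\le 2\,\PDT[f]$. Conversely, optimal one-way protocols are exactly non-adaptive trees~\cite{MO09}, and in general $\PDT[f]\le O(\CC[f]^6)$~\cite{HHL18}. It was open whether the two measures agree up to a constant factor.

Our main result is that they are polynomially far apart. We give total functions on $n$ bits with
\[
\PDT[f]\ge n/8\qquad\text{and}\qquad \CC[f]=O(n^{3/4}),
\]
and the protocol uses only two messages. Hence the lifting theorem for XOR functions cannot hold with any exponent below $4/3$. We also give total functions whose parity \emph{certificate} complexity is $\Omega(\CC[f]^{5/4})$.

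The lower bounds come from composition theorems for parity complexity measures in which the inner function is partial. For the main result we construct an inner function on $b$ bits which costs $\Omega(b)$ parity queries but only $O(\sqrt b)$ bits of communication.
\end{abstract}

\section{Introduction}

Parity decision trees are the standard tool for studying the Log-Rank Conjecture on XOR functions. The \emph{XOR function} of $f:\F_2^n\to\F_2$ is the problem in which Alice holds $x$, Bob holds $y$, and they want to know $f(x+y)$. We write $\CC[f]$ for its deterministic communication complexity. Its matrix has rank $\sparsity[\hat f]$, the number of nonzero Fourier coefficients of $f$. A parity decision tree (PDT) may query any parity of the input bits at unit cost, and the players can answer such a query about $x+y$ by exchanging two bits. Writing $\PDT[f]$ for the least depth of a PDT for $f$, we therefore have
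\begin{equation}\label{eq:chain}
\log(\sparsity[\hat f])\ \le\ \CC[f]\ \le\ 2\,\PDT[f].
\end{equation}
It was conjectured in~\cite{MO09,ZS10} that the two ends of~\eqref{eq:chain} are polynomially related. Progress on this conjecture, such as~\cite{TWXZ13,Zha26}, obtains protocols by building trees. O'Donnell, Sun, Tan, Wright, and Zhao~\cite{OST14} showed that the two ends can differ by a power of $\log_3 6$. This paper is about the second inequality in~\eqref{eq:chain}, that is, about what is lost by working with trees in the first place.
\begin{center}
\emph{For a total XOR function, is simulating a parity decision tree an optimal protocol,\\ up to a constant factor?}
\end{center}
There are two reasons to expect so. Montanaro and Osborne~\cite{MO09} proved that the one-way communication complexity of a total XOR function \emph{equals} its non-adaptive parity query complexity. For general protocols, Hatami, Hosseini, and Lovett~\cite{HHL18} proved the following lifting theorem.

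\begin{theorem}[\cite{HHL18}]\label{thm:hhl}
Every total Boolean function $f$ satisfies $\PDT[f]\le O(\CC[f]^6)$.
\end{theorem}

\noindent The polynomial loss comes from the additive combinatorics in the proof (see~\cite{HKL26} for recent progress on those tools). To our knowledge, no family of total functions was known for which $\PDT[f]/\CC[f]$ is even unbounded. Partial functions behave differently. Podolskii and Sluch~\cite{PS24} found an exponential gap for them, refuting a conjecture mentioned in~\cite{LM19}. By Theorem~\ref{thm:hhl}, that gap cannot survive when the function is made total.

We show that the answer to the question is no, by a polynomial margin.

\begin{theorem}\label{thm:main}
For infinitely many $n$ there is a total function $f:\F_2^n\to\F_2$ such that $\PDT[f]\ge n/8$, while the XOR function of $f$ has a deterministic two-message protocol of cost $O(n^{3/4})$. In particular,
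\[
\PDT[f]\ge\Omega(\CC[f]^{4/3}).
\]
\end{theorem}

\noindent By~\cite{MO09}, two messages is the fewest for which any gap is possible. With a smaller exponent, the gap persists when the tree is allowed to be nondeterministic. Let $\pCert[f]\le\PDT[f]$ denote parity certificate complexity.

\begin{theorem}\label{thm:cert}
For infinitely many $n$ there is a total function $f:\F_2^n\to\F_2$ such that $\pCert[f]\ge\Omega(n^{5/6})$, while the XOR function of $f$ has a deterministic two-message protocol of cost $O(n^{2/3})$. In particular,
\[
\pCert[f]\ge\Omega(\CC[f]^{5/4}).
\]
\end{theorem}

We do not determine the optimal exponent in Theorem~\ref{thm:hhl}. Nor do we settle the Log-Rank Conjecture for XOR functions, or improve the quadratic lower bound known for the general conjecture~\cite{GPW18,Pab26}.

\subsection{Composing with a partial function}

We start from the gap majority function. For an integer $r\ge1$ and $L=36r^2$, define $\Gap_r:\F_2^L\to\{0,1,*\}$ by
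\[
\Gap_r(u)=\begin{cases}0&\text{if }|u|\le r,\\ 1&\text{if }|u|\ge L-r,\\ *&\text{otherwise,}\end{cases}
\]
where $|u|$ is the Hamming weight and $*$ means undefined. A PDT needs $\Omega(r)$ queries for this function. The players can do much better, because Alice can name a common shift of $x$ and $y$ after which her string has weight noticeably below $L/2$. The majority bit of Bob's string then reveals the answer. This is the covering-code protocol of~\cite{PS24}, and the sets involved are the niveau sets of Ruzsa and Green~\cite{Ruz91,Gre05}. On many instances at once it costs $O(1)$ bits per instance.

The difficulty is that the players cannot tell when the promise is violated. In that case Bob computes a bit which depends on $x$ and $y$, and not only on $x+y$. Checking the promise takes $L$ bits, which is more than the PDT spends. We get around this with an outer function for which many instances must be \emph{solved} but only a few must be \emph{checked}. Pointer functions~\cite{GPW18} and cheat sheets~\cite{ABK16} use the same imbalance.

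Let $F$ be a DNF on $N$ variables and let $g:\F_2^b\to\{0,1,*\}$. We regard a term $T$ of $F$ as a partial assignment, and we define a \emph{total} function $F\diamond g$ on inputs $z=(z_1,\dots,z_N)\in(\F_2^b)^N$ by
\[
(F\diamond g)(z)=1\iff\text{some term $T$ of $F$ has $g(z_j)=T_j$ for every variable $j$ of $T$.}
\]
This function \emph{extends} $F\circ g$, meaning that it equals $F(g(z_1),\dots,g(z_N))$ whenever no $g(z_j)$ is $*$. Call $w\in\{0,1\}^N$ a \emph{rounding} of $z$ if $w_j=g(z_j)$ for every $j$ with $g(z_j)\ne*$. Let $\OW_N[g]$ be the least length of a single message from Alice that lets Bob compute some rounding of $x+y$. If $F$ is \emph{unambiguous}, meaning that no input satisfies two terms, then any rounding leaves at most one term to check.

\begin{proposition}\label{prop:protocol}
Let $F$ be an unambiguous DNF of width $k\ge1$ on $N$ variables, and let $g:\F_2^b\to\{0,1,*\}$. Then the XOR function of $F\diamond g$ has a two-message protocol of cost $\OW_N[g]+O(k(b+\log N))$.
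\end{proposition}

An unambiguous DNF of width $k$ can have certificate complexity $\Omega(k^2)$~\cite{BBG21,Pab26}. We therefore want to show that a PDT pays the full price of $g$ on $\Omega(k^2)$ blocks. The composition theorem of~\cite{OST14} is a statement of this kind: it bounds the parity certificate complexity of a composed function in terms of the ordinary certificate complexity of the outer function. It charges one parity per block, and we need to charge many. For gap majority, known techniques for stifled gadgets~\cite{CMSS23,BK23,EGI24} give the following.

\begin{theorem}\label{thm:compose-cert}
Let $F:\{0,1\}^N\to\{0,1\}$, and let $f$ be a total function extending $F\circ\Gap_r$. For $w\in\{0,1\}^N$, let $z^w$ be the input whose $j$-th block has every bit equal to $w_j$. Then
\[
\pCert[f,z^w]\ge r\cdot\Cert[F,w].
\]
\end{theorem}

This yields Theorem~\ref{thm:cert}. It is wasteful, however, since a block costs the tree only $\sqrt L$ queries and costs the players $L$ bits to check. For Theorem~\ref{thm:main} we use an inner function that costs the tree a constant fraction of its length. Its value $0$ is taken at a single point, so it is not stifled, and we need a different composition theorem. The property we use is a one-sided relative of being an affine disperser.

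\begin{definition}\label{def:disp}
Let $s>\ell\ge0$ be integers. A function $g:\F_2^b\to\{0,1,*\}$ is \emph{$(s,\ell)$-dispersing} if $g(\zero)=0$, and every linear subspace of codimension at most $s$ meets an affine subspace of codimension at most $\ell$ on which $g$ is identically $1$.
\end{definition}

Let $\DT_1[F]$ be the cost of the best ordinary decision tree for $F$ when only the queries answered $1$ are counted.

\begin{theorem}\label{thm:compose}
Let $g$ be $(s,\ell)$-dispersing, let $F:\{0,1\}^N\to\{0,1\}$, and let $f$ be a total function extending $F\circ g$. Then
\[
\PDT[f]\ \ge\ (s-\ell)\cdot\DT_1[F]\ \ge\ (s-\ell)\cdot\Cert[F,\one].
\]
\end{theorem}

\noindent A one-sided query measure of this type also governs lifting with the equality gadget~\cite{LM19}. Our last ingredient is a dispersing function that is cheap for the players.

\begin{theorem}\label{thm:gadget}
For every $r\ge1$ and $b=144r^2$ there is a $(b/2,b/4)$-dispersing function $\OrGap_r:\F_2^b\to\{0,1,*\}$ such that $\OW_N[\OrGap_r]=O(rN)$ for all $N\ge1$.
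\end{theorem}

\noindent The function $\OrGap_r$ applies gap majority to the same block in $O(r)$ different coordinate systems. Each system costs the players $O(1)$ bits and costs the tree about $r$ queries. The systems overlap heavily, so the block stays short. They are also in general position, so the tree cannot share its queries among them.

\subsection{Applications}

Theorem~\ref{thm:main} shows that the exponent in Theorem~\ref{thm:hhl} cannot be lowered below $4/3$. In particular, there is no linear lifting theorem from parity decision trees to communication, even up to polylogarithmic factors in $n$, and even for total functions and two-message protocols.

It also shows that the gap between the two ends of~\eqref{eq:chain} can lie entirely in the second inequality.

\begin{corollary}\label{cor:rank}
For infinitely many $n$ there is a total function $f:\F_2^n\to\F_2$ with
\[
\CC[f]=\Theta(\log(\sparsity[\hat f]))\qquad\text{and}\qquad \PDT[f]=\Theta\big((\log(\sparsity[\hat f]))^{4/3}\big).
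\]
\end{corollary}

\noindent Thus a polynomial lower bound on $\PDT[f]$ in terms of $\log(\sparsity[\hat f])$ may come from a function for which the rank bound on communication is tight.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the two known results that we use. Section~\ref{sec:pdt} proves Theorem~\ref{thm:compose}, and Section~\ref{sec:cert} proves Theorem~\ref{thm:compose-cert}. In Section~\ref{sec:functions} we give the protocols, construct $\OrGap_r$, and deduce Theorems~\ref{thm:main} and~\ref{thm:cert} and Corollary~\ref{cor:rank}. Appendix~\ref{app:dnf} contains a proof of the theorem of Pabbaraju that supplies our outer function.

\section{Preliminaries}\label{sec:prelim}

\subsection{XOR functions and protocols}

Logarithms are to base $2$. We identify $\F_2$ with $\{0,1\}$, and write $\zero$ and $\one$ for the all-zeros and all-ones strings. Affine subspaces are nonempty by convention.

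All protocols are deterministic. In a \emph{two-message protocol}, Alice sends a message, Bob replies, and Alice then knows the answer. The cost is the total length of the two messages. One further bit makes the answer public, so such a protocol of cost $m$ shows that $\CC[f]\le m+1$.

We define $\sparsity[\hat f]$ by viewing $f$ as a real function with values in $\{0,1\}$. The characters of $\F_2^n$ diagonalize the matrix $(f(x+y))_{x,y}$, so its real rank is $\sparsity[\hat f]$. The first inequality in~\eqref{eq:chain} is then the usual rank lower bound.

\subsection{Query complexity measures}

\begin{definition}[Decision trees]
Each internal node of a parity decision tree holds a vector $\alpha\in\F_2^n$ and branches on $\langle\alpha,z\rangle$, and each leaf holds an output. The least depth of such a tree computing $f$ is $\PDT[f]$. An ordinary decision tree queries single variables. We let $\DT_1[F]$ be the minimum, over ordinary decision trees computing $F$, of the maximum over inputs of the number of queries answered $1$.
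\end{definition}

\begin{definition}[Certificates]
$\Cert[F,w]$ is the least size of a set $J$ such that $F$ is constant on the inputs that agree with $w$ on $J$. Similarly, $\pCert[f,z]$ is the least codimension of an affine subspace that contains $z$ and on which $f$ is constant. We set $\pCert[f]=\max_z\pCert[f,z]$.
\end{definition}

The queries that a tree makes on an input form a certificate for that input. This gives the following.

\begin{fact}\label{fact:basic}
$\pCert[f]\le\PDT[f]$ and $\Cert[F,\one]\le\DT_1[F]$.
\end{fact}

Our outer function is due to Pabbaraju, who removed the logarithmic factors from a separation of Balodis, Ben-David, G\"o\"os, Jain, and Kothari~\cite{BBG21}. The form stated here is proved in Appendix~\ref{app:dnf}.

\begin{theorem}[\cite{Pab26}]\label{thm:dnf}
For every even $k\ge2$ there is an unambiguous DNF $F_k$ on $k^2$ variables, of width at most $10k$, with $\Cert[F_k,\one]\ge k^2/2$. Each term of $F_k$ sets exactly $k/2$ variables to $0$.
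\end{theorem}

For Theorem~\ref{thm:compose-cert} only, we need Rado's theorem in the following form. It is the matroid intersection theorem for a linear matroid and a partition matroid.

\begin{fact}[\cite{Rad42,Edm70}]\label{fact:rado}
Let the columns of a matrix be partitioned into blocks indexed by a set $I$, and let $r\ge1$. The largest number of linearly independent columns that can be chosen with at most $r$ from each block is
\[
\min_{K\subseteq I}\big(r|K|+\rank(\text{the columns in the blocks outside }K)\big).
\]
\end{fact}

\section{A composition theorem for parity decision trees}\label{sec:pdt}

This section proves the lower bound behind our main result.

\begin{restate}{Theorem~\ref{thm:compose}}
Let $g$ be $(s,\ell)$-dispersing, let $F:\{0,1\}^N\to\{0,1\}$, and let $f$ be a total function extending $F\circ g$. Then $\PDT[f]\ge(s-\ell)\cdot\DT_1[F]\ge(s-\ell)\cdot\Cert[F,\one]$.
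\end{restate}

We convert a PDT for $f$ into an ordinary decision tree for $F$. We answer the parity queries as if every block whose value we do not yet know were $\zero$. When a block is about to lose the ability to take the value $1$, we query the corresponding variable of $F$ and commit the block to that value. As in~\cite{OST14}, blocks are removed one at a time, and the point is that a removal lowers a codimension. Committing a block to $1$ uses up only $\ell$ of its dimensions. The remaining dimensions stay free, and they absorb constraints that the tree had placed on the other blocks.

Write $U=\F_2^b$ for the domain of $g$. For $j\in J\subseteq[N]$, we write an element of $U^J$ as $(u,p)_j$, where $u\in U$ is its $j$-th block and $p\in U^{J\setminus\{j\}}$ is the rest.

\begin{definition}\label{def:state}
A \emph{state} consists of a set $J\subseteq[N]$ of \emph{live} blocks, a bit $w_j$ for each $j\notin J$, and an affine subspace $H\subseteq U^N$, subject to three conditions.
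\begin{enumerate}
\item[(i)] $g(z_j)=w_j$ for all $z\in H$ and all $j\notin J$.
\item[(ii)] The projection $P=\{z|_J:z\in H\}\subseteq U^J$ contains $\zero$. Hence it is a linear subspace.
\item[(iii)] For each $j\in J$, the \emph{slice} $K_j=\{u\in U:(u,\zero)_j\in P\}$ has codimension at most $s$ in $U$.
\end{enumerate}
A live block $j$ is \emph{critical} if $\codim(K_j)=s$. The \emph{potential} $\Phi$ of the state is the codimension of $P$ in $U^J$.
\end{definition}

The removal of one block is described by the next proposition.

\begin{proposition}\label{prop:step}
Take a state with subspace $H$ and potential $\Phi$, a live block $j$, and a bit $a$. There is an affine subspace $H'\subseteq H$ which, together with the live set $J\setminus\{j\}$, the old bits, and the new bit $w_j=a$, forms a state. Its potential $\Phi'$ satisfies:
\begin{enumerate}
\item $\Phi'\le\Phi$;
\item $\Phi'\le\Phi-(s-\ell)$ if $a=1$ and $j$ is critical.
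\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:compose} assuming Proposition~\ref{prop:step}]
The second inequality is Fact~\ref{fact:basic}. For the first, fix a PDT of depth $d$ computing $f$. We describe a decision tree for $F$ on an input $w\in\{0,1\}^N$. It maintains a state and a node $v$ of the PDT such that every $z\in H$ reaches $v$. The bits of the state are the bits of $w$ queried so far. Initially $v$ is the root, $J=[N]$, and $H=U^N$, so $\Phi=0$. The tree repeatedly performs the first of the following steps that applies, making all choices by some fixed rule.
\begin{enumerate}
\item[(a)] If some block $j$ is critical, query $w_j$ and apply Proposition~\ref{prop:step} with $a=w_j$.
\item[(b)] If $v$ is an internal node holding $\alpha$, choose $z^*\in H$ with $z^*|_J=\zero$. Replace $H$ by
\[
H'=\{z\in H:\langle\alpha,z\rangle=\langle\alpha,z^*\rangle\},
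\]
and move $v$ to the corresponding child.
\item[(c)] If $v$ is a leaf, output its label and stop.
\end{enumerate}

We check that step (b) produces a state. Condition (i) is inherited from $H$, and condition (ii) holds because $z^*\in H'$. Since $H'$ has codimension at most one in $H$, its projection $P'$ has codimension at most one in $P$. So $\Phi$, and the codimension of each slice, grow by at most one. No block was critical before the step, so condition (iii) still holds.

Next we check the output. When the tree stops, apply Proposition~\ref{prop:step} to each remaining live block $j$ in turn, with $a=w_j$. (This is only for the analysis, and no queries are made.) We obtain a point $z\in H$ with $g(z_j)=w_j$ for all $j\in[N]$. This point reaches the leaf $v$, so the label of $v$ is $f(z)=F(w)$.

Finally we count the queries answered $1$. The potential starts at $0$ and is never negative. Step (b) occurs at most $d$ times and raises the potential by at most one each time. Step (a) never raises it, and lowers it by at least $s-\ell$ whenever the answer is $1$. Hence $\DT_1[F]\le d/(s-\ell)$.
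\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

We choose an affine subspace $A\subseteq U$ on which $g$ is identically $a$, together with a point $u\in A\cap K_j$. If $a=0$, take $A=\{\zero\}$ and $u=\zero$. If $a=1$, then Definition~\ref{def:disp} and condition (iii) provide such $A$ and $u$ with $\codim(A)\le\ell$. Let
\[
H'=\{z\in H:z_j\in A\}.
\]
Since $(u,\zero)_j\in P$, the set $H'$ is nonempty, and so it is an affine subspace. It satisfies condition (i) by the choice of $A$. Its projection onto the new live set $J'=J\setminus\{j\}$ is
\[
P'=\{p\in U^{J'}:(u',p)_j\in P\text{ for some }u'\in A\}.
\]

\paragraph{The other blocks lose nothing.}
Let $P_0=\{p\in U^{J'}:(\zero,p)_j\in P\}$. If $p\in P_0$, then
\[
(u,p)_j=(u,\zero)_j+(\zero,p)_j\in P,
\]
because $P$ is a linear subspace. Hence $P_0\subseteq P'$. In particular $\zero\in P'$, which is condition (ii). For each $i\in J'$, the slice of $P_0$ at $i$ is the old slice $K_i$, so the new slice contains $K_i$. This gives condition (iii). The space $P_0$ is obtained from the $\Phi$ equations defining $P$ by setting block $j$ to $\zero$. Therefore $\Phi'\le\codim(P_0)\le\Phi$, which is the first claim.

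\paragraph{Committing a critical block to $1$ lowers the potential.}
Suppose that $a=1$ and $\dim K_j=b-s$. The set
\[
Q=\{(u',p)_j\in P:u'\in A\}
\]
is nonempty and is cut out of $P$ by at most $\ell$ affine equations. So $\dim Q\ge\dim P-\ell$. Deleting block $j$ maps $Q$ onto $P'$. Two points of $Q$ with the same image differ by $(u'',\zero)_j$ for some $u''\in K_j$, so the fibers of this map have dimension at most $b-s$. Hence $\dim P'\ge\dim P-\ell-(b-s)$, and
\[
\Phi'=b(|J|-1)-\dim P'\ \le\ b|J|-\dim P+\ell-s\ =\ \Phi-(s-\ell).
\]
This is the second claim. \qed

\section{A composition theorem for parity certificates}\label{sec:cert}

A certificate is not built one query at a time, so the argument of Section~\ref{sec:pdt} does not apply to it. For gap majority we can instead use the fact that changing $r$ bits of a constant block does not change its value. This is a form of the stifling property of~\cite{CMSS23} (see also~\cite{BK23}). The set $J$ in the proof below is an analogue of the closure of a linear system from~\cite{EGI24}.

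\begin{restate}{Theorem~\ref{thm:compose-cert}}
Let $F:\{0,1\}^N\to\{0,1\}$, and let $f$ be a total function extending $F\circ\Gap_r$. Then $\pCert[f,z^w]\ge r\cdot\Cert[F,w]$ for every $w\in\{0,1\}^N$.
\end{restate}

\begin{proof}
Suppose that $f$ is constant on $H=z^w+W^\perp$, where $W$ is a linear subspace of dimension $d$. For $J\subseteq[N]$, let $W_J$ be the space of vectors in $W$ that are supported on the blocks in $J$. Choose $J$ to maximize $\dim W_J-r|J|$. The empty set gives the value $0$, so $r|J|\le\dim W_J\le d$. It therefore suffices to show that $F(w')=F(w)$ for every $w'$ that agrees with $w$ on $J$.

Let $I=[N]\setminus J$, let $W'$ be the projection of $W$ onto the blocks in $I$, and let $d'=\dim W'$. Let $M$ be a matrix whose rows form a basis of $W'$. Fix $K\subseteq I$. The vectors of $W'$ supported on $K$ are the projections of the vectors of $W_{J\cup K}$, and the kernel of the projection is $W_J$. So they form a space of dimension
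\[
\dim W_{J\cup K}-\dim W_J\le r|K|,
\]
by the choice of $J$. Equivalently, the columns of $M$ in the blocks of $I\setminus K$ have rank at least $d'-r|K|$. By Fact~\ref{fact:rado}, there is a set $B$ of $d'$ linearly independent columns of $M$ with at most $r$ in each block. These columns span the column space of $M$.

Now let $w'$ agree with $w$ on $J$. The vector $z^{w'}+z^w$ is supported on the blocks in $I$, and we apply $M$ to such vectors by ignoring the blocks in $J$. Choose $e$ supported on $B$ with $Me=M(z^{w'}+z^w)$, and let $z=z^{w'}+e$. Then $z+z^w$ vanishes on the blocks in $J$ and lies in the kernel of $M$. So it is orthogonal to $W$, and $z\in H$. Each block of $z$ differs from the same block of $z^{w'}$ in at most $r$ bits, so $\Gap_r(z_j)=w'_j$ for all $j$. Hence $F(w')=f(z)=f(z^w)=F(w)$.
\end{proof}

\section{Separations for specific functions}\label{sec:functions}

We now turn to the upper bounds and to the functions in Theorems~\ref{thm:main} and~\ref{thm:cert}. Throughout this section $L=36r^2$.

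\subsection{The $\Gap$ function}

The following lemma is a many-instance version of the protocol of~\cite{PS24}.

\begin{lemma}\label{lem:round}
For all $r,m\ge1$, we have $\OW_m[\Gap_r]\le\lceil 2m+\log(Lm)\rceil$.
\end{lemma}

\begin{proof}
Let $G=\{u\in\F_2^L:|u|<L/2-r\}$. Each Hamming weight has probability at most $1/\sqrt L=1/(6r)$ under the uniform distribution. By symmetry, the density of $G$ is at least
\[
\frac12\Big(1-\frac{2r+1}{6r}\Big)\ge\frac14.
\]
Choose $4^m\cdot Lm$ shifts $t\in(\F_2^L)^m$ independently and uniformly at random. For a fixed $x$, the probability that none of them has $x+t\in G^m$ is at most $(1-4^{-m})^{4^mLm}\le e^{-Lm}$. There are $2^{Lm}$ strings $x$, so some list of shifts works for all of them. The players fix such a list in advance.

Alice sends the index of a shift $t$ with $x+t\in G^m$. Bob sets $w_i=0$ if $|y_i+t_i|<L/2$, and $w_i=1$ otherwise. Let $z=x+y$, so that $y_i+t_i=(x_i+t_i)+z_i$. If $|z_i|\le r$, then this string has weight less than $(L/2-r)+r=L/2$. If $|z_i|\ge L-r$, then it has weight greater than $(L-r)-(L/2-r)=L/2$. So $w$ is a rounding of $z$.
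\end{proof}

\subsection{The $\OrGap$ function}

We need a small number of linear maps such that every large subspace is mapped almost onto the whole range by one of them. Dually, their row spaces form a kind of subspace design. Such designs were introduced in~\cite{GX13}, and were used to construct XOR functions in~\cite{CGS21}.

\begin{lemma}\label{lem:design}
Let $c=288r$. There are linear maps $\pi_1,\dots,\pi_c:\F_2^{4L}\to\F_2^L$ such that, for every linear subspace $K\subseteq\F_2^{4L}$ of dimension at least $2L$, some $\pi_i(K)$ has codimension at most $r$ in $\F_2^L$.
\end{lemma}

\begin{proof}
Choose the maps independently and uniformly at random. It is enough to consider subspaces of dimension exactly $2L$. Fix such a $K$ and an index $i$. If $\pi_i(K)$ has codimension greater than $r$, then there are linearly independent $\beta_0,\dots,\beta_r\in\F_2^L$ orthogonal to it. For a fixed linearly independent tuple, the $r+1$ functions $u\mapsto\langle\beta_h,\pi_i(u)\rangle$ are independent, uniformly random linear functionals on $K$. They all vanish with probability $2^{-2L(r+1)}$. There are at most $2^{L(r+1)}$ tuples, so $\pi_i$ fails for $K$ with probability at most $2^{-L(r+1)}$.

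Since $cr=8L$, all $c$ maps fail for $K$ with probability at most $2^{-cL(r+1)}<2^{-8L^2}$. There are at most $2^{4L\cdot2L}=2^{8L^2}$ choices of $K$, and a union bound finishes the proof.
\end{proof}

\begin{definition}
Fix maps as in Lemma~\ref{lem:design} and let $b=4L=144r^2$. Define $\OrGap_r:\F_2^b\to\{0,1,*\}$ by
\[
\OrGap_r(u)=\begin{cases}0&\text{if }u=\zero,\\ 1&\text{if }|\pi_i(u)|\ge L-r\text{ for some }i\in[c],\\ *&\text{otherwise.}\end{cases}
\]
\end{definition}

\noindent The first two cases are disjoint because $L>r$.

\begin{restate}{Theorem~\ref{thm:gadget}}
The function $\OrGap_r$ is $(b/2,b/4)$-dispersing, and $\OW_N[\OrGap_r]=O(rN)$.
\end{restate}

\begin{proof}
Let $K$ be a linear subspace of codimension at most $b/2=2L$. By Lemma~\ref{lem:design}, some $\pi_i(K)$ has dimension at least $L-r$. A subspace of that dimension projects onto some $L-r$ of the coordinates surjectively, so it contains a vector of weight at least $L-r$. Hence there is a $u\in K$ with $|\pi_i(u)|\ge L-r$. The affine subspace $\{u':\pi_i(u')=\pi_i(u)\}$ contains $u$ and has codimension at most $L=b/4$, and $\OrGap_r$ is identically $1$ on it. So $\OrGap_r$ is $(b/2,b/4)$-dispersing.

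For the protocol, let $z=x+y\in(\F_2^b)^N$. The maps are linear, so $\pi_i(z_j)=\pi_i(x_j)+\pi_i(y_j)$. The players apply Lemma~\ref{lem:round} to these $m=cN$ instances of $\Gap_r$, at a cost of $O(cN+\log L)=O(rN)$ bits. Bob obtains bits $v_{ij}$ and sets $w_j=\bigvee_{i\in[c]}v_{ij}$. If $z_j=\zero$, then $\Gap_r(\pi_i(z_j))=0$ for all $i$, so $w_j=0$. If $\OrGap_r(z_j)=1$, then $\Gap_r(\pi_i(z_j))=1$ for some $i$, so $w_j=1$ whatever the other $v_{ij}$ are. Hence $w$ is a rounding of $z$.
\end{proof}

\subsection{The total functions}

\begin{proof}[Proof of Proposition~\ref{prop:protocol}]
Let $z=x+y$. Alice sends $\OW_N[g]$ bits, from which Bob computes a rounding $w$ of $z$. If $w$ satisfies no term of $F$, Bob says so and Alice outputs $0$. Otherwise $w$ satisfies exactly one term $T$. Bob sends $T$, along with $y_j$ for each variable $j$ of $T$. This takes $O(k(b+\log N))$ bits. Alice now knows $z_j$ for these $j$, and she outputs $1$ if and only if $g(z_j)=T_j$ for all of them.

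If Alice outputs $1$, then $(F\diamond g)(z)=1$ by definition. Conversely, suppose that a term $T'$ witnesses $(F\diamond g)(z)=1$. Then $g$ is defined on every block of $T'$, so every rounding of $z$ satisfies $T'$. Since $F$ is unambiguous, Bob sends $T=T'$, and Alice outputs $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge2$ be even, let $F_k$ be the DNF of Theorem~\ref{thm:dnf}, and let
\[
f=F_k\diamond\OrGap_k.
\]
There are $N=k^2$ blocks of length $b=144k^2$, so $n=144k^4$. By Theorems~\ref{thm:compose} and~\ref{thm:gadget},
\[
\PDT[f]\ \ge\ \frac b4\cdot\Cert[F_k,\one]\ \ge\ \frac b4\cdot\frac{k^2}{2}\ =\ \frac n8.
\]
By Proposition~\ref{prop:protocol} and Theorem~\ref{thm:gadget}, there is a two-message protocol of cost
\[
O(kN)+O(k(b+\log N))=O(k^3)=O(n^{3/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Take the same $f$. Fix a term $T$ of $F_k$, and let $S$ be the set of $k/2$ variables that it sets to $0$. Fix every block outside $S$ to a string on which $\OrGap_k$ equals $1$. If all blocks in $S$ are $\zero$, then $T$ witnesses $f(z)=1$. Otherwise fewer than $k/2$ blocks are $\zero$, so no term is a witness and $f(z)=0$. The XOR function of this restriction is equality on $bk/2=72k^3$ bits. Hence the matrix of $f$ has rank at least $2^{72k^3}$, and
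\[
72k^3\le\log(\sparsity[\hat f])\le\CC[f]\le O(k^3).
\]
On the other hand, $n/8\le\PDT[f]\le n$, where $n=144k^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Let $r\ge2$ be even, let $k=r^2$, and let
\[
f=F_k\diamond\Gap_r.
\]
There are $N=r^4$ blocks of length $L=36r^2$, so $n=36r^6$. By Theorem~\ref{thm:compose-cert},
\[
\pCert[f]\ge r\cdot\Cert[F_k,\one]\ge r^5/2=\Omega(n^{5/6}).
\]
By Proposition~\ref{prop:protocol} and Lemma~\ref{lem:round}, there is a two-message protocol of cost
\[
O(N+\log L)+O(k(L+\log N))=O(r^4)=O(n^{2/3}).\qedhere
\]
\end{proof}

\section{Future directions}

The main question left open is the correct exponent in Theorem~\ref{thm:hhl}. Better inner functions would raise our lower bound. Suppose that $g$ is an $(s,\ell)$-dispersing function on $b$ bits with $s-\ell=\Omega(b)$ and $\OW_N[g]=O(b^\beta N)$ for some $0\le\beta<1$. Then the proof of Theorem~\ref{thm:main}, with $k\approx b^{1-\beta}$, gives the exponent $(3-2\beta)/(2-\beta)$. We have $\beta=1/2$, and $\beta=0$ would give $3/2$. For a single copy of such a $g$, the inputs on which Alice sends her most popular message form a set $A$ of density $2^{-O(b^\beta)}$ such that $A+A$ avoids $g^{-1}(1)$. So $A+A$ contains no linear subspace of codimension $s$. Lowering $\beta$ is thus tied to the problem of how large a subspace a sumset must contain; see~\cite{Gre05,JK26}.

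Our protocols rely on there being exactly two players, since Bob's string has to be close to Alice's string or to its complement. We do not know whether parity decision trees are optimal up to a constant factor when the input is the sum of three or more players' strings.

\appendix

\section{Proof of Theorem~\ref{thm:dnf}}\label{app:dnf}

The construction and argument below are Pabbaraju's~\cite{Pab26}. We have negated the variables and used random orders in place of random hash functions.

Split the $k^2$ variables into buckets $B_1,\dots,B_k$ of size $k$. For each unordered pair $\{i,j\}$, choose an independent, uniformly random linear order on $B_i\cup B_j$. For $S\subseteq B_i$ with $|S|=k/2$ and for $j\ne i$, let $A_j(S)$ be the set of elements of $B_j$ that precede every element of $S$ in this order. The DNF $F_k$ has one term $T_S$ for each such $i$ and $S$. This term sets the variables in $S$ to $0$, and sets those in
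\[
(B_i\setminus S)\ \cup\ \bigcup_{j\ne i}A_j(S)
\]
to $1$.

\paragraph{Unambiguity.}
Two distinct terms from the same bucket fix that bucket in different ways. Now let $S\subseteq B_i$ and $S'\subseteq B_j$ with $i\ne j$, and let $v$ be the first element of $S\cup S'$ in the order on $B_i\cup B_j$. By symmetry we may assume that $v\in S'$. Then $v\in A_j(S)$, so $T_S$ sets $v$ to $1$ while $T_{S'}$ sets it to $0$.

\paragraph{Width.}
Fix $S\subseteq B_i$. We have $|A_j(S)|\ge t$ exactly when the first $t$ elements of $S\cup B_j$ all lie in $B_j$, and this has probability at most $(2/3)^t$. Hence
\[
\mathbf{E}\big[(4/3)^{|A_j(S)|}\big]\le1+\sum_{t\ge1}\frac14\Big(\frac43\Big)^t\Big(\frac23\Big)^t=3.
\]
The sets $A_j(S)$ for $j\ne i$ are independent. By Markov's inequality, $\sum_{j\ne i}|A_j(S)|\ge9k$ with probability at most $3^k(3/4)^{9k}$. There are at most $k2^k\le4^k$ terms, and $12\cdot(3/4)^9<1$. So for some choice of the orders, every term has width at most $k+9k=10k$.

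\paragraph{Certificate complexity.}
Every term sets some variable to $0$, so $F_k(\one)=0$. Let $J$ be a set of fewer than $k^2/2$ variables. Then some bucket $B_i$ contains a set $S$ of size $k/2$ that is disjoint from $J$. The input that is $0$ exactly on $S$ agrees with $\one$ on $J$ and satisfies $T_S$. Hence $\Cert[F_k,\one]\ge k^2/2$. \qed

\end{document}
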